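\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\GG}{\mathbb G}
\newcommand{\DD}{\mathbb D}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\sE}{\mathscr E}
\newcommand{\sH}{\mathsf H}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fv}{\mathfrak v}
\newcommand{\kk}{\operatorname{KK}}
\newcommand{\ho}{\operatorname{Hol}}
\newcommand{\ev}{\operatorname{ev}}
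\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\DNC}{\operatorname{DNC}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rr}{\rightrightarrows}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The transverse index theorem for filtered manifolds without amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cren's transverse index theorem computes the K-homology class of a transversally Rockland operator from the equivariant KK-class of its symbol, provided that the foliation is amenable. We prove the theorem, in KK-theory, for all foliations. The index class of the amenable case has to be replaced: we exhibit a closed manifold with a transversally contact foliation for which it does not exist. The new class is built on the bundle of transverse metrics. The proof rests on the fact that a holonomy invariant symbol of order zero determines a transverse conformal structure wherever it is not a bundle endomorphism.
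\end{abstract}

\section{Introduction}

Let $M$ be a connected manifold with a foliated filtration, that is, with subbundles $H^0\subset H^1\subset\cdots\subset H^r=TM$ satisfying
$$[\Gamma(H^i),\Gamma(H^j)]\subset\Gamma(H^{i+j}),\qquad i,j\geq 0.$$
Then $H^0$ is a foliation and the other subbundles filter its space of leaves. Write $G=\ho(H^0)$ for the holonomy groupoid and $N=T_{H/H^0}M$ for the bundle of transverse osculating groups. To a transversally Rockland operator $P$ of order zero with holonomy invariant transverse symbol $\sigma$, Cren \cite{Cren} attaches two classes
$$[P]\in\kk(C^*(G),\CC),\qquad [\sigma]\in\kk^{G}(C_0(M),C^*(N)).$$
His transverse index theorem states that, if the foliation is amenable, then
\begin{equation}\label{eq:cren}
[P]=j_G([\sigma])\otimes[\ev_0]^{-1}\otimes[\ev_1].
\end{equation}
Here $j_G$ is the descent map, and $\ev_0,\ev_1$ are the evaluations at the two ends of a deformation groupoid joining $G\ltimes N$ to $M\times M$. Amenability serves to invert $[\ev_0]$. It excludes very simple examples, such as the suspension of a non-amenable group of isometries of a closed manifold.

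We remove this hypothesis. For \emph{every} foliated filtration we construct a canonical class $\ind_H\in\kk(C^*(G\ltimes N),\CC)$ such that
\begin{equation}\label{eq:main}
[P]=j_G([\sigma])\otimes\ind_H\qquad\text{in }\kk(C^*(G),\CC)
\end{equation}
for all $P$ as above (Theorem \ref{thm:main}). The manifold need not be compact, $G$ need not be Hausdorff, and no invariant transverse metric is assumed. The class $\ind_H$ equals $[\ev_0]^{-1}\otimes[\ev_1]$ when $G$ is Hausdorff and amenable, and also when the foliation is transversally conformal.

Formula \eqref{eq:cren} itself does not extend to all foliations. We give a closed $7$-manifold with a foliated filtration for which no class $x\in\kk(C^*(G\ltimes N),\CC)$ satisfies $[\ev_0]\otimes x=[\ev_1]$ (Theorem \ref{thm:counter}). In particular $[\ev_0]$ is not invertible. What makes \eqref{eq:main} possible nevertheless is a rigidity property of symbols. On the open set where an invariant symbol is not a bundle endomorphism, the holonomy preserves a transverse conformal structure (Theorem \ref{thm:rigid}). Over this set $\ev_0$ has a completely positive section, and the rest of $M$ contributes nothing to $[P]$.

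For $H^1=TM$ the class $[P]$ goes back to Hilsum and Skandalis \cite{HS}. Related index theorems in KK-theory are proved in \cite{GK} for Rockland operators and in \cite{Tian} for operators transverse to a group action. The usual way around amenability is E-theory, where $\ev_0$ is always invertible (see \cite{ConnesBook}, and \cite{Zenobi} for foliations). This identifies only the image of $[P]$ in E-theory. Passing to the bundle of metrics with a dual Dirac element is an idea of Connes \cite{ConnesTFC}, used in \cite{HS,CM}. Theorem \ref{thm:rigid} is related to a no-go theorem of Goffeng for flag manifolds \cite{Goffeng}, and to Liu's construction of a transverse metric from a basic transversally elliptic differential operator \cite{Liu}. Our counterexample follows the use of Kazhdan projections in \cite{Skandalis91,HLS,MT}, and the obstruction to liftings by projective representations found in \cite{ISW}.

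Section \ref{sec:geom} introduces the bundle of transverse metrics and a deformation groupoid with two parameters. Section \ref{sec:symb} proves the rigidity of invariant symbols. Section \ref{sec:index} constructs $\ind_H$ and proves \eqref{eq:main}. Section \ref{sec:counter} contains the counterexample.

\section{Geometric preliminaries}\label{sec:geom}

\subsection{The setting and the transverse metrics}

Groupoids are second countable and locally Hausdorff, with Hausdorff unit space. Their $C^*$-algebras and crossed products are the maximal ones, so that open saturated sets give exact sequences. Tensor products are minimal. For equivariant KK-theory we refer to \cite{Kasparov,LeGall,MacDonald}. Algebras of compact operators on Hilbert spaces are identified with $\CC$ in KK-theory. We will often use that a surjection of separable $C^*$-algebras with contractible kernel is a KK-equivalence if it is \emph{semi-split}, that is, if it has a completely positive contractive section \cite{CS}.

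We assume $H^0\neq TM$, as otherwise the deformation below is constant and there is nothing to prove. The fibres of $\fn=\bigoplus_{i\geq1}H^i/H^{i-1}$ are graded nilpotent Lie algebras. We identify them with the simply connected groups $N_x$ by the exponential map. The dilation $\delta_\lambda$ is multiplication by $\lambda^i$ in degree $i$. The groupoid $G$ acts on $N$ by graded automorphisms \cite[\S2.1]{Cren}.

Put $n_i=\rk(H^i/H^{i-1})$, let $\fv=\bigoplus_i\R^{n_i}$ be the standard graded Euclidean space, and set
$$L=\prod_i GL(n_i,\R),\qquad K=\prod_i O(n_i),\qquad L'=K\cdot\{\delta_\lambda\}_{\lambda>0},\qquad X=L/K.$$
Both $X$ and $L/L'$ are products of a Euclidean space with symmetric spaces of non-compact type. They therefore carry $L$-invariant metrics making them Hadamard manifolds. Let $\cF\to M$ be the principal $L$-bundle of graded linear isomorphisms $\fv\to\fn_x$. The bundle of graded transverse metrics is
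$$p\colon W=\cF/K=\cF\times_LX\to M .$$
Let $V=\ker dp$. The groupoid $G$ acts on $\cF$, $W$ and $V$. It preserves the tautological metric of $p^*\fn$, and the metric of $V$ that comes from $X$.

\begin{mydef}
An action of a groupoid by graded automorphisms on a bundle of graded nilpotent groups is \emph{conformal} if there is a continuous graded Euclidean metric for which every arrow acts as an isometry composed with a dilation. An open saturated set $U\subset M$ is \emph{conformal} if the action of $G|_U$ on $N|_U$ is. The foliation is \emph{transversally conformal} if $M$ is conformal.
\end{mydef}

Equivalently, $U$ is conformal when $\cF/L'$ has a continuous $G$-invariant section over $U$.

\subsection{Deformation groupoids}

We use the Lie groupoid of \cite[\S2.2]{Cren} (see also \cite{Mohsen}):
$$\GG=\T_H^{hol}M=(M\times M\times\R^*)\sqcup(G\ltimes N\times\{0\})\rr M\times\R .$$
It comes with a smooth morphism $\iota\colon G\times\R\to\GG$, given by the range and source maps away from $0$ and by the inclusion $G\subset G\ltimes N$ at $0$. Write
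$$A=C^*(G\ltimes N)=G\ltimes C^*(N),\qquad \bA=C^*(\GG|_{[0,1]}).$$
We have $\ev_1\colon\bA\to\cK(L^2M)$, and a surjection $\ev_0\colon\bA\to A$ with contractible kernel $C_0((0,1],\cK(L^2M))$. An open saturated set $U$ defines ideals $A_U\subset A$ and $\bA_U=\ev_0^{-1}(A_U)\subset\bA$.

Let $\T X$ be Connes' tangent groupoid of $X$, and let $\T_MW=\cF\times_L\T X$ be the tangent groupoid along the fibres of $p$. We denote their parameter by $\varepsilon$.

\begin{lem}\label{lem:D}
There is a canonical Lie groupoid $\DD\rr W\times\R^2$, which is a family of groupoids over $W$ indexed by $(\varepsilon,t)\in\R^2$, with the following properties.
\begin{itemize}
\item[(a)] Over $\varepsilon t\neq0$ it is the constant family $W\times W$.
\item[(b)] Over $\varepsilon=1$ it is the pull-back groupoid $p^*\GG$.
\item[(c)] Over $t=0$ it is $(G\ltimes N)\ltimes\T_MW$, where $N$ acts trivially.
\item[(d)] The inclusion $G\ltimes\T_MW\subset\DD|_{t=0}$ extends to a smooth morphism $(G\ltimes\T_MW)\times\R\to\DD$ which is the identity on units.
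\end{itemize}
\end{lem}

\begin{proof}
The groupoid $p^*\GG$ consists of the triples $(w',g,w)$ with $g\in\GG$ going from $p(w)$ to $p(w')$. The triples $(gw,g,w)$ with $g\in G\ltimes N$ form a closed Lie subgroupoid $\mathcal S$ with units $W\times\{0\}$. Let $\DD=\DNC(p^*\GG,\mathcal S)$ be the deformation to the normal cone, with parameter $\varepsilon$. It is a Lie groupoid over $\DNC(W\times\R,W\times\{0\})=W\times\R^2$, see \cite{DS,Mohsen}. The coordinates are those in which the parameter of $\GG$ equals $\varepsilon t$. This gives (a) and (b).

The part $t=0$ is $\DNC(p^*(G\ltimes N),\mathcal S)$. The map $(w',g,w)\mapsto(w',gw,g)$ identifies $p^*(G\ltimes N)$ with $(G\ltimes N)\ltimes(W\times_MW)$. It sends $\mathcal S$ to the part above the diagonal, whence (c). Finally $\iota$ induces a morphism of pairs
$$\big(p^*G\times\R,\ (G\ltimes W)\times\{0\}\big)\to(p^*\GG,\mathcal S),$$
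and (d) follows from the functoriality of $\DNC$.
\end{proof}

We will restrict $\DD$ to the triangle $\Delta=\{0\leq t\leq\varepsilon\leq1\}$ and to its side $d=\{0\leq t=\varepsilon\leq 1\}$. The fibre at the origin is
\begin{equation}\label{eq:corner}
\DD_{0,0}=(G\ltimes W)\ltimes(p^*N\times V).
\end{equation}

\section{Symbolic calculus}\label{sec:symb}

\subsection{Homogeneous symbols}

Let $E\to M$ be a hermitian vector bundle and put $C^*(N;E)=C^*(N)\otimes_M\End(E)$. We regard functions on $N$ as densities along the fibres, so that the push-forward $\delta_{\lambda*}$ is an automorphism of this algebra. We recall the symbol algebras of \cite[\S3.1]{Cren}, which follow \cite{vEY}.

The space $S^0_c$ consists of the compactly supported smooth families $u$ of $\End(E)$-valued distributions on the fibres of $N$ such that $\delta_{\lambda*}u-u\in C_c^\infty$ for all $\lambda>0$. Such a $u$ is smooth off the zero section and is a multiplier of $C^*(N;E)$. Let $\bar S^0$ (resp.\ $C^*_M$) be the algebra of multipliers whose products with $C_0(M)$ lie in the closure of $S^0_c$ (resp.\ in $C^*(N;E)$). The algebra of principal symbols is $\Sigma^0(N;E)=\bar S^0/C^*_M$.

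Let $J\subset C^*(N;E)$ be the kernel of integration along the fibres. It is the closure of the $j\in C_c^\infty$ with vanishing fibre integrals. A unitary representation $\pi$ of $N_x$ on $\cH$ without invariant vectors is non-degenerate on $J$. It therefore represents the multiplier algebra $M(J)$ on $\cH\otimes E_x$.

Fix a smooth, properly supported $e\geq0$ on $N$ with fibre integrals $1$. The description of principal symbols in the next lemma is essentially that of \cite{Ewert}; we prove what we need.

\begin{lem}\label{lem:hom}
Let $u\in\bar S^0$ have class $\sigma\in\Sigma^0(N;E)$. Then $\delta_{2^i*}u$ converges strictly in $M(J)$, as $i\to\infty$, to a dilation invariant element $\hat\sigma$. The map $\sigma\mapsto\hat\sigma$ is a well-defined $*$-homomorphism. Denote by $\sigma_x$ the image of $\hat\sigma$ in the left regular representation on $L^2(N_x)\otimes E_x$.
\begin{itemize}
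\item[(a)] If $\varphi,\psi\in C_c(N_x)$ have disjoint supports, then $\varphi\sigma_x\psi$ is compact.
\item[(b)] There is $k\in C^*_M$ such that $u_x=(1-e_x)\sigma_x+k_x$ for all $x$.
\item[(c)] Let $x_m\to x$. Let $\pi_m$ and $\pi$ be unitary representations of $N_{x_m}$ and $N_x$ on one Hilbert space, all without invariant vectors. Assume that $\pi_m(\xi_m)\to\pi(\xi)$ strongly whenever $\xi_m\to\xi$. Then $\pi_m(\hat\sigma)\to\pi(\hat\sigma)$ strongly, in any local trivialization of $E$.
\end{itemize}
\end{lem}

\begin{proof}
The norm $\|f\|_1=\sup_x\int_{N_x}\|f\|$ dominates the $C^*$-norm and is dilation invariant. For $f,g\in C_c^\infty$ and $\lambda\to\infty$ we have
\begin{equation}\label{eq:est}
\Big\|\delta_{\lambda*}f*g-\delta_{\lambda*}f\cdot\!\int\! g\Big\|_1=\Big\|f*\delta_{1/\lambda*}g-f\cdot\!\int\! g\Big\|_1=O(1/\lambda),
\end{equation}
and the same holds with $g$ on the left. In particular $\delta_{\lambda*}a\to0$ strictly in $M(J)$ for every $a\in C^*(N;E)$.

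Let $u\in S^0_c$ and $w=\delta_{2*}u-u\in C_c^\infty$. The sequence
$$\delta_{2^i*}u=u+\sum_{l<i}\delta_{2^l*}w$$
is bounded in $C^*$-norm, so by \eqref{eq:est} it converges strictly in $M(J)$. The limit depends only on $u$ modulo $C^*(N;E)$. It is therefore dilation invariant. Its kernel $u+\sum_l\delta_{2^l*}w$ is smooth off the zero section, which gives (a). By \eqref{eq:est} the series in
$$k=e*u-\sum_{l\geq0}(1-e)*\delta_{2^l*}w$$
converges in $C^*(N;E)$, and this element satisfies (b). The norm of $C^*(N;E)$ is computed in the regular representations of the fibres, since these groups are amenable. Hence $\|k\|\leq3\|u\|$. The maps $u\mapsto\hat\sigma$ and $u\mapsto k$ are bounded and linear over functions on $M$, so all these statements extend to $\bar S^0$.

For (c), note that $\pi_m(a)\to\pi(a)$ strongly for all $a\in C^*(N;E)$. For $j\in J$ and any vector $v$ we get
$$\pi_m(\hat\sigma)\pi(j)v=\pi_m(\hat\sigma)\big(\pi(j)-\pi_m(j)\big)v+\pi_m(\hat\sigma j)v\longrightarrow\pi(\hat\sigma)\pi(j)v .$$
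The vectors $\pi(j)v$ span a dense subspace, and the claim follows.
\end{proof}

\subsection{Invariant symbols and conformal structures}

From now on $G$ acts on $E$ by isometries. Suppose that $\sigma\in\Sigma^0(N;E)$ is holonomy invariant. Then $hu_{s(h)}h^{-1}-u_{r(h)}$ lies in $C^*(N_{r(h)})\otimes\End(E_{r(h)})$ for every $h\in G$. As $h$ commutes with the dilations, it follows that $h\sigma_{s(h)}h^{-1}=\sigma_{r(h)}$.

\begin{thm}\label{thm:rigid}
Let $\sigma\in\Sigma^0(N;E)$ be holonomy invariant. Then
$$U=\{x\in M:\ \sigma_x\notin1\otimes\End(E_x)\}$$
is open, saturated and conformal.
\end{thm}

\begin{proof}
For a graded Lie bracket $\mu$ on $\fv$, let $|\mu|$ be its Euclidean norm. Let $\varrho_\mu$ be the left regular representation of the corresponding group on $L^2(\fv)$. A frame $f\in\cF_x$ transports the bracket of $\fn_x$ to a bracket $\mu_f$ on $\fv$. It transports $\sigma_x$ to the operator $\sigma_f=(\varrho_{\mu_f}\circ f^{-1})(\hat\sigma)$ on $L^2(\fv)\otimes E_x$.

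Choose an injective Hilbert--Schmidt operator $\Omega$ on $L^2(\fv)$ that commutes with $K$, for instance the heat operator of the harmonic oscillator. Define
$$\phi(f)=e^{-|\mu_f|}\ \min_{\ell\in\fv^*,\,|\ell|=1}\big\|\,[\sigma_f,e^{i\ell}]\,\Omega\,\big\|_{HS},$$
where $e^{i\ell}$ acts by multiplication. By Lemma \ref{lem:hom}(c), $\phi$ is continuous on $\cF$. It is invariant under $K$, under the dilations and under $G$. We view it as a $G$-invariant function on $\cF/L'$.

\medskip
\noindent\emph{Step 1: for $f\in\cF_x$, we have $\phi(f)>0$ if and only if $x\in U$.}
Clearly $\phi(f)=0$ if $x\notin U$. Conversely, if $\phi(f)=0$ then $\sigma_f$ commutes with $e^{i\ell}$ for some $\ell\neq0$. Let $\varphi,\psi\in C_c(\fv)$ have disjoint supports. The operator $\varphi\sigma_f\psi$ is compact and commutes with the unitary $e^{i\ell}$. This unitary has no eigenvector, so $\varphi\sigma_f\psi=0$. By regularity of the Lebesgue measure, $1_S\sigma_f1_{S'}=0$ for all disjoint Borel sets $S,S'$. Hence $\sigma_f$ is the multiplication by an $\End(E_x)$-valued function. It commutes with right translations, so this function is constant and $x\notin U$. In particular $U$ is open and saturated.

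\medskip
\noindent\emph{Step 2: for every $\eta>0$, the set $\{\phi\geq\eta\}\subset\cF/L'$ is proper over $M$.}
Let $f_m\in\cF_{x_m}$ with $x_m\to x$ and $\phi(f_m)\geq\eta$. The second factor in $\phi$ is bounded, so the brackets $\mu_{f_m}$ are bounded. We may assume that they converge to a graded bracket $\mu$. Put $h_m=f_m^{-1}$. After composing with dilations, we may assume that the components $h_{m,i}$ of degree $i$ satisfy $\max_i\|h_{m,i}\|^{1/i}=1$, for an auxiliary metric on $\fn$. A subsequence then converges to a \emph{non-zero} Lie algebra morphism $h\colon\fn_x\to(\fv,\mu)$. It suffices to show that $h$ is invertible.

Suppose it is not. Its image is then a proper subalgebra of a nilpotent Lie algebra. So there is a unit $\ell\in\fv^*$ that vanishes on this image and on $\mu(\fv,\fv)$. The representation $\pi=\varrho_\mu\circ h$ of $N_x$ commutes with $e^{i\ell}$. It has no invariant vector, because $h(N_x)$ is a closed non-compact subgroup. Lemma \ref{lem:hom}(c), applied to $\pi_m=\varrho_{\mu_{f_m}}\circ h_m$, shows that $\sigma_{f_m}\to\pi(\hat\sigma)$ strongly. The limit commutes with $e^{i\ell}$. Hence $\phi(f_m)\to0$, a contradiction.

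\medskip
\noindent\emph{Step 3: the conformal structure.}
By Step 2, the maximum $\phi_{\max}(x)$ of $\phi$ on the fibre $\cF_x/L'$ is attained and is continuous in $x$. By Step 1 it is positive on $U$. For $x\in U$ consider the measure
$$\big(\phi-\tfrac12\phi_{\max}(x)\big)_+\,d\mathrm{vol}$$
on the Hadamard manifold $\cF_x/L'$. It is non-zero and depends continuously on $x$. Its support is compact, locally uniformly in $x$, and the family is $G$-invariant. The centres of mass \cite{Karcher} of these measures form a continuous $G$-invariant section of $\cF/L'$ over $U$.
\end{proof}

The last step is the classical way of producing invariant conformal structures, see \cite{Tukia}.

\section{The transverse index class}\label{sec:index}

\subsection{Completely positive sections}

The morphism $\iota$ lifts the subgroupoid $G\subset G\ltimes N$ to the whole deformation. So we only need $G\ltimes N$ to be amenable \emph{relative to} $G$, and this holds for conformal actions. The following proof adapts the usual argument for the nuclearity of amenable crossed products.

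\begin{prop}\label{prop:lift}
Let $\cG\rr T$ be a locally compact groupoid with Haar system, acting conformally on a bundle $\cN\to T$ of graded nilpotent groups. Let $q\colon D\to C^*(\cG\ltimes\cN)$ be a surjection of separable $C^*$-algebras. Assume that the canonical morphism $C^*(\cG)\to M(C^*(\cG\ltimes\cN))$ lifts to a morphism $C^*(\cG)\to M(D)$. Then $q$ is semi-split.
\end{prop}

\begin{proof}
Write $C=C^*(\cG\ltimes\cN)=\cG\ltimes C^*(\cN)$. The spaces $L^2(\cN_z)$ form a $\cG$-equivariant Hilbert $C_0(T)$-module $\cH$. The bundle $\cN$ acts on it by the left regular representation $\varrho$. Its crossed product $\mathcal X=\cG\ltimes\cH$ is a correspondence from $C$ to $C^*(\cG)$. The lift in the statement gives a correspondence $\mathcal X\otimes_{C^*(\cG)}D$ from $C$ to $D$. Its quotient by $\ker q$ is
$$\mathcal Y=\mathcal X\otimes_{C^*(\cG)}C=\cG\ltimes\big(\cH\otimes_TC^*(\cN)\big).$$
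A vector $v\in\mathcal Y$ with $\|v\|<1$ lifts to a vector $\tilde v\in\mathcal X\otimes_{C^*(\cG)}D$ with $\|\tilde v\|<1$. Hence the map $a\mapsto\langle v,av\rangle$ lifts to the completely positive contraction $a\mapsto\langle\tilde v,a\tilde v\rangle$ from $C$ to $D$. By a theorem of Arveson \cite[Theorem 6]{Arveson}, the completely positive contractions $C\to C$ admitting such a lift form a point-norm closed set. It is therefore enough to approximate the identity of $C$ by maps $a\mapsto\langle v,av\rangle$.

View elements of $\cH\otimes_TC^*(\cN)$ as functions $\xi\mapsto\zeta(\xi)\in C^*(\cN_z)$ of $\xi\in\cN_z$. Fell's unitary $\zeta(\xi)\mapsto\xi\cdot\zeta(\xi)$ is $\cG$-equivariant. It conjugates the action $\varrho\otimes1$ of $\cN$ into the diagonal action. Thus $\mathcal Y\cong\cH\otimes_TC$, with the diagonal action of $\cG\ltimes\cN$. Let $\varphi$ be a continuous section of unit vectors of $\cH$. For $a,b\in C_c(\cG\ltimes\cN)$ we have
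$$\langle\varphi\otimes b,\ a(\varphi\otimes b)\rangle=b^**(\psi a)*b,\qquad \psi(g)=\langle\varphi_{r(g)},g\,\varphi_{s(g)}\rangle .$$
Let $b$ run through an approximate unit. It remains to find sections $\varphi_R$ whose coefficients $\psi_R$ tend to $1$ uniformly on compact sets.

Take a metric for which the action is conformal, with its Lebesgue measure. Put $|\xi|=\max_i\|\xi_i\|^{1/i}$ and let $Q$ be the homogeneous dimension. Fix a non-zero $\chi\in C_c((1,2))$ and set
$$\varphi_R(\xi)=c_R\,|\xi|^{-Q/2}\,\chi\Big(\frac{\log|\xi|}{\log R}\Big),$$
where $c_R$ normalizes the $L^2$-norm. In polar coordinates one sees that the function $c_R|\xi|^{-Q/2}$ on $\{R\leq|\xi|\leq R^2\}$ has $L^2$-norm independent of $R$. If $h\in\cG$ is an isometry composed with $\delta_\lambda$, and $n\in\cN_{r(h)}$, then
$$(\varrho(n)h\,\varphi_R)(\xi)=c_R\,|n^{-1}\xi|^{-Q/2}\,\chi\Big(\frac{\log|n^{-1}\xi|-\log\lambda}{\log R}\Big).$$
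Let $(n,h)$ stay in a compact set. Then $\log\lambda$ is bounded, and
$$|n^{-1}\xi|/|\xi|=\big|\delta_{1/|\xi|}(n)^{-1}\,\delta_{1/|\xi|}(\xi)\big|\longrightarrow1$$
uniformly as $|\xi|\to\infty$. For large $R$, the function $\varrho(n)h\,\varphi_R-\varphi_R$ is therefore supported in $\{R\leq|\xi|\leq R^2\}$, where it is bounded by $o(1)\,c_R|\xi|^{-Q/2}$. So its norm tends to $0$, uniformly in $(n,h)$.
\end{proof}

We will combine this with the standard fact that a morphism of groupoids $\cG_1\to\cG_2$ which is the identity on units induces a morphism $C^*(\cG_1)\to M(C^*(\cG_2))$.

\begin{cor}\label{cor:diag}
For every foliated filtration, $\ev_{0,0}\colon C^*(\DD|_d)\to C^*(\DD_{0,0})$ is a KK-equivalence.
\end{cor}

\begin{proof}
The kernel is $C_0((0,1],\cK(L^2W))$. In \eqref{eq:corner}, the groupoid $G\ltimes W$ acts isometrically on $p^*N\times V$, where $V$ is given degree $1$. Lemma \ref{lem:D}(d), restricted to the units of $\T_MW$, provides a morphism $(G\ltimes W)\times[0,1]\to\DD|_d$. So Proposition \ref{prop:lift} applies.
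\end{proof}

We thus have a class $\partial=[\ev_{0,0}]^{-1}\otimes[\ev_{1,1}]\in\kk(C^*(\DD_{0,0}),\CC)$.

\subsection{The construction of the class}

We recall a theorem of Kasparov \cite[\S5]{Kasparov}, valid for any almost connected group $L$ with maximal compact subgroup $K$. There is an idempotent $\gamma\in\kk^L(\CC,\CC)$, restricting to $1$ on $K$, such that restriction maps $\gamma\kk^L(D,D')$ isomorphically onto $\kk^K(D,D')$ for all separable $L$-algebras $D,D'$. Moreover $\gamma=1$ if $L$ is amenable.

Let $\cT=C^*(\T X|_{[0,1]})$, with evaluations $e_0\colon\cT\to C^*(TX)$ and $e_1\colon\cT\to\cK(L^2X)$. The morphism $e_0$ is an isomorphism in $K$-equivariant K-theory, and $e_{1*}e_{0*}^{-1}$ is the analytic index $K_K(T^*X)\to R(K)$. Now $X$ is $K$-equivariantly diffeomorphic to a vector space. So this index is an isomorphism, by Bott periodicity \cite{Atiyah}. By Kasparov's theorem there is then a unique
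$$\beta\in\gamma\kk^L(\CC,\cT)\quad\text{such that}\quad\beta\otimes[e_1]=\gamma .$$
The class $\beta\otimes[e_0]$ is a form of the dual Dirac element of $X$.

For an open saturated set $U$ and a separable $L$-algebra $D$, put
$$\Phi_U(D)=G\ltimes\big(C^*(N)\otimes_MC_0(U,\cF\times_LD)\big),\qquad\Phi=\Phi_M .$$
This functor takes equivariant homotopies, Morita equivalences and split extensions to homotopies, Morita equivalences and split extensions. By the universal property of $\kk^L$ \cite{Thomsen,Meyer}, it extends uniquely to a functor $\kk^L\to\kk$. The inclusions $i\colon\Phi_U(D)\to\Phi(D)$ are natural with respect to $\kk^L$-classes, since these are generated by equivariant morphisms and the inverses of those that become invertible \cite{Meyer}. We have $\Phi_U(\CC)=A_U$, and Lemma \ref{lem:D}(c) gives
$$\Phi(\cT)=C^*(\DD|_{[0,1]\times\{0\}}),\qquad\Phi(C^*(TX))=C^*(\DD_{0,0}).$$

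\begin{mydef}
The \emph{transverse index class} of $(M,H)$ is
$$\ind_H=\Phi(\beta\otimes[e_0])\otimes\partial\ \in\ \kk(A,\CC).$$
\end{mydef}

No choice enters this definition.

\begin{prop}\label{prop:compare}
Assume that $U$ is conformal, or that $U=M$ and $G$ is Hausdorff and amenable. Then $\ev_0\colon\bA_U\to A_U$ is a KK-equivalence, and
$$[\ev_0]\otimes[i]\otimes\ind_H=[\ev_1]\qquad\text{in }\kk(\bA_U,\CC).$$
\end{prop}

\begin{proof}
Let $\res\colon C^*(\DD|_\Delta)\to\Phi(\cT)$ be the restriction to $t=0$, and put $\bB_U=\res^{-1}(\Phi_U(\cT))$. The kernel of $\res$ is $C_0(\{0<t\leq\varepsilon\leq1\},\cK(L^2W))$, which is contractible. We first check two facts:
\begin{itemize}
\item[(i)] $\ev_0\colon\bA_U\to A_U$ and $\res\colon\bB_U\to\Phi_U(\cT)$ are semi-split, hence KK-equivalences;
\item[(ii)] $\Phi_U(\gamma)=1$.
\end{itemize}

Let $U$ be conformal. For $\ev_0$, apply Proposition \ref{prop:lift} to $G|_U$ acting on $N|_U$, with the lift given by $\iota$. For $\res$, apply it to the part of $G\ltimes\T_MW$ above $U\times[0,1]$ acting on the pull-back of $N$, with the lift given by Lemma \ref{lem:D}(d). This proves (i). Over $U$, the bundle $\cF$ has a $G$-invariant reduction to $L'$. So $\Phi_U$ factors through the restriction $\kk^L\to\kk^{L'}$. The group $L'\cong K\times\R$ is amenable, hence $\kk^{L'}(\CC,\CC)\to R(K)$ is injective. Thus $\gamma$ restricts to $1$ on $L'$, which proves (ii).

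Let $G$ be Hausdorff and amenable. Then $A$ and $\Phi(\cT)$ are $C^*$-algebras of amenable groupoids, so they are nuclear \cite{ADR}. The Choi--Effros theorem gives (i). The class $\Phi(\gamma)$ is the descent of $\gamma_M\otimes_M1_{C^*(N)}$, where $\gamma_M\in\kk^G(C_0(M),C_0(M))$ is the pull-back of $\gamma$ by $\cF$ in the sense of \cite{LeGall}. By Tu's theorem \cite{Tu}, $C_0(M)$ is a retract in $\kk^G$ of a $G$-algebra $D$ over a proper $G$-space. Over such a space, averaging produces an invariant metric on $\fn$. So $\cF$ reduces to $K$ there, and $\gamma_M\otimes_M1_D=1_D$. Hence $\gamma_M=1$, and (ii) holds.

Now put $z=\Phi_U(\beta)\otimes[\res]^{-1}\in\kk(A_U,\bB_U)$. We compute $z\otimes[\ev_{1,1}]$ along two sides of $\Delta$. The side $d$ shows that $[\ev_{1,1}]=[\ev_{0,0}]\otimes\partial$ on $\bB_U$. Since $\ev_{0,0}=i\circ\Phi_U(e_0)\circ\res$, we get
$$z\otimes[\ev_{1,1}]=\Phi_U(\beta\otimes[e_0])\otimes[i]\otimes\partial=[i]\otimes\ind_H .$$
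Next restrict $z$ to the side $\varepsilon=1$ and apply the Morita equivalence between $p^*\GG$ and $\GG$. This gives $z'\in\kk(A_U,\bA_U)$ with $z'\otimes[\ev_1]=z\otimes[\ev_{1,1}]$. At $t=0$, the Morita equivalence is the image under $\Phi_U$ of the one between $\cK(L^2X)$ and $\CC$. Therefore
$$z'\otimes[\ev_0]=\Phi_U(\beta\otimes[e_1])=\Phi_U(\gamma)=1 .$$
So $z'=[\ev_0]^{-1}$, and $[\ev_0]^{-1}\otimes[\ev_1]=[i]\otimes\ind_H$.
\end{proof}

\subsection{The link between the operator and its symbol}

Let $E$ be $\Z/2\Z$-graded. Let $\sigma\in\Sigma^0(N;E)$ be odd and holonomy invariant, with $\sigma^2=1$. As usual we take $\sigma$ self-adjoint, which polar decomposition allows without changing any class. Let $P$ be a bounded operator of order zero in the filtered calculus, in the algebra $\Psi^*_H(M,E)$ of \cite{Cren}, with transverse symbol $\sigma$.

We use the following part of \cite[\S4]{Cren}, which does not involve amenability.
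\begin{itemize}
\item Any representative $u\in\bar S^0$ of $\sigma$, acting on $E\otimes_MC^*(N)$, is an equivariant Kasparov module. Its class is $[\sigma]\in\kk^G(C_0(M),C^*(N))$.
\item The pair $(L^2(M,E),P)$ is a K-homology cycle for $C^*(G)$. Its class is $[P]$.
\item There is a Kasparov $(C^*(G),\bA)$-module $(\sE,\PP)$ whose evaluation at $1$ is the cycle of $P$, and whose evaluation at $0$ is the descent of the cycle of a representative $u$.
\end{itemize}
In particular
\begin{equation}\label{eq:PP}
[\PP]\otimes[\ev_0]=j_G([\sigma]),\qquad[\PP]\otimes[\ev_1]=[P].
\end{equation}

We want to move $[\PP]$ into an ideal of $\bA$. The next lemma is of a standard kind (compare \cite{Skandalis85}). We give the proof to show that no section of the quotient map is needed.

\begin{lem}\label{lem:ideal}
Let $B$ and $D$ be separable $C^*$-algebras, $I\subset D$ an ideal, and $(\sE,F)$ a Kasparov $(B,D)$-module. Let $\bar F$ be the operator induced on $\bar\sE=\sE/\sE I$. Assume that there is a degenerate Kasparov module $(\bar\sE,c)$ such that $(\bar F-c)b$ and $b(\bar F-c)$ are compact for all $b\in B$. Then the class of $(\sE,F)$ comes from $\kk(B,I)$.
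\end{lem}

\begin{proof}
Let $C$ be the separable algebra of operators on $\sE$ generated by $B$ and $\cK(\sE)$. The kernel of the surjection $\cK(\sE)\to\cK(\bar\sE)$ is $\cK(\sE I)$. So $C/\cK(\sE I)$ embeds in $\mathcal L(\bar\sE)\oplus C/\cK(\sE)$, and $(\bar F-c,0)$ multiplies it into its ideal $\cK(\bar\sE)\oplus0$. By the noncommutative Tietze theorem \cite[3.12.10]{Pedersen}, this multiplier lifts to a multiplier $k$ of $C$, which we may take odd.

Then $kC+Ck\subset\cK(\sE)$, and the operator $k$ on $\sE$ induces $\bar F-c$. Hence $F'=F-k$ defines the same class as $F$ and induces $c$. The operators $[F',b]$, $(F'^2-1)b$ and $(F'-F'^*)b$ are compact and vanish on $\bar\sE$. They therefore lie in $\cK(\sE I)$, and $(\sE I,F')$ is a Kasparov $(B,I)$-module. The module $\{\zeta\in C([0,1],\sE):\zeta(0)\in\sE I\}$ is a homotopy from it to $(\sE,F')$.
\end{proof}

\begin{thm}\label{thm:main}
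Let $(M,H)$ be any connected manifold with a foliated filtration, and let $P$ and $\sigma$ be as above. Then
$$[P]=j_G([\sigma])\otimes\ind_H\qquad\text{in }\kk(C^*(G),\CC).$$
If the foliation is transversally conformal, or if $G$ is Hausdorff and amenable, then $[\ev_0]$ is invertible and $\ind_H=[\ev_0]^{-1}\otimes[\ev_1]$.
\end{thm}

\begin{proof}
The last statement is Proposition \ref{prop:compare} for $U=M$.

For the first, let $U$ be the conformal set of Theorem \ref{thm:rigid} and put $Z=M\setminus U$. For $x\in Z$ we have $\sigma_x=1\otimes c_x$ with $c_x\in\End(E_x)$. The section $c$ is continuous on $Z$ by Lemma \ref{lem:hom}(c). It is $G$-invariant, odd and self-adjoint, and $c^2=1$. By Lemma \ref{lem:hom}(b),
$$u|_Z-c=k|_Z-e|_Z\,c,$$
and the products of the right-hand side with $C_0(Z)$ lie in $C^*(N|_Z;E)$.

We have $\bA/\bA_U=G\ltimes C^*(N|_Z)$. The image of $(\sE,\PP)$ over this quotient is the descent of the cycle of $u|_Z$. On the same module $c$ defines a degenerate cycle, and the products of $u|_Z-c$ with $C^*(G)$ are compact. By Lemma \ref{lem:ideal}, $[\PP]$ is the image of a class $y\in\kk(C^*(G),\bA_U)$. Using \eqref{eq:PP} and Proposition \ref{prop:compare}, we obtain
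$$j_G([\sigma])\otimes\ind_H=y\otimes[\ev_0]\otimes[i]\otimes\ind_H=y\otimes[\ev_1]=[P].\qedhere$$
\end{proof}

\begin{cor}
For every foliated filtration, the class $[P]\in\kk(C^*(G),\CC)$ depends only on $[\sigma]\in\kk^G(C_0(M),C^*(N))$, and it does so through a group homomorphism. This applies in particular to the classes of transversally elliptic operators constructed in \cite{HS}.
\end{cor}

\section{A foliation for which $[\ev_0]$ is not invertible}\label{sec:counter}

\subsection{The example}

Let $\omega$ be the standard symplectic form on $\R^4$. Let $\sH=\R^4\times\R$ be the Heisenberg group, with law
$$(v,z)(v',z')=(v+v',\,z+z'+\omega(v,v')).$$
It contains the lattice $\sH_\Z=\Z^4\times\Z$. The group $\Gamma=Sp(4,\Z)$ acts by $\alpha(v,z)=(\alpha v,z)$ on $\sH$ and on $Y=\sH_\Z\backslash\sH$. It preserves the left invariant contact distribution $H_Y$ given by $\R^4$.

Choose a closed surface $S$ with a surjection $\pi_1(S)\to\Gamma$. The closed $7$-manifold $M=\tilde S\times_{\pi_1(S)}Y$ has the foliated filtration
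$$H^0=T\tilde S,\qquad H^1=T\tilde S\oplus H_Y,\qquad H^2=TM.$$

\begin{thm}\label{thm:counter}
For this foliated filtration there is no $x\in\kk(A,\CC)$ such that $[\ev_0]\otimes x=[\ev_1]$. In particular $\ev_0$ is not a KK-equivalence and is not semi-split.
\end{thm}

A non-trivial element of $\Gamma$ is not the identity on any open subset of $Y$. So the reduction of $G$ to a fibre $Y\subset M$ is $\Gamma\ltimes Y$. The reduction of $\GG$ to $Y$ is Morita equivalent to $\GG$, compatibly with the evaluations. From now on $\bA$ and $A$ denote the algebras of this reduction. Thus
$$A=\Gamma\ltimes(C(Y)\otimes C^*(\sH)),\qquad\ev_t\colon\bA\to\cK:=\cK(L^2Y)\quad(0<t\leq1).$$
The family $(\ev_t)_{0\leq t\leq1}$ is faithful.

\subsection{A representation of a Kazhdan group}

Functions on $Y$ and bisections of the groupoid define unitary multipliers of $\bA$. We use three families, which we describe by their action on $L^2(Y)$ for $t>0$:
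\begin{itemize}
\item for $m\in\Z^4$, the multiplication $\chi_m$ by $(v,z)\mapsto e^{2\pi i\omega(m,v)}$;
\item for $\alpha\in\Gamma$, the operator $U_\alpha\colon F\mapsto F\circ\alpha^{-1}$;
\item for $\xi\in\sH$, the right translation $\kappa(\xi)\colon F\mapsto F(\,\cdot\,\delta_t\xi)$.
\end{itemize}
At $t=0$ they are the canonical multipliers of $A$. They satisfy
\begin{equation}\label{eq:rel}
\begin{gathered}
U_\alpha\chi_mU_\alpha^*=\chi_{\alpha m},\qquad U_\alpha\kappa(\xi)U_\alpha^*=\kappa(\alpha\xi),\\
\chi_m\kappa(v,z)\chi_m^*=e^{-2\pi it\omega(m,v)}\kappa(v,z).
\end{gathered}
\end{equation}
The map $(y,\xi,t)\mapsto(y,y\,\delta_t\xi,t)$ extends at $t=0$ to a local diffeomorphism from $Y\times\sH\times[0,1]$ to the groupoid. So $\kappa$ integrates to a morphism $\kappa\colon C([0,1])\otimes C^*(\sH)\to\bA$.

For $\lambda>0$, let $\pi_\lambda=\pi_1\circ\delta_{\sqrt\lambda}$ be the Schr\"odinger representation on $\mathscr S=L^2(\R^2)$, with central character $e^{2\pi i\lambda z}$. These representations define an ideal
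$$I=C_0([0,1]\times\R_+^*,\cK(\mathscr S))\subset C([0,1])\otimes C^*(\sH).$$
Let $\bA_+$ be the closure of $\kappa(I)\bA\kappa(I)$. Then $\kappa$ extends to $M(I)\to M(\bA_+)$.

For $k\geq1$, let $L^2(Y)_k$ be the subspace on which the centre of $\sH$ acts by $e^{2\pi ikz}$. It equals $\cM_k\otimes\mathscr S$, where right translations act by $1\otimes\pi_k$ and $0<\dim\cM_k<\infty$. For $t>0$ and $a\in I$ we therefore have
\begin{equation}\label{eq:kappa}
\ev_t(\kappa(a))=\bigoplus_{k\geq1}1\otimes a(t,t^2k).
\end{equation}

Let $\tilde\Gamma$ be the preimage of $\Gamma$ in the metaplectic group $Mp(4,\R)$, and put $\Lambda=\sH_\Z\rtimes\tilde\Gamma$. It is a lattice in $\sH\rtimes Mp(4,\R)$, which is a perfect central extension of $\R^4\rtimes Sp(4,\R)$. Hence $\Lambda$ has property (T), see \cite[\S1.5 and \S1.7]{BHV}. Denote by $c$ its central element $(0,1)\in\sH_\Z$.

\begin{lem}\label{lem:rho}
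There is a unitary representation $\rho\colon\Lambda\to M(\bA_+)$ which commutes with $\kappa(I)$ and has the following properties.
\begin{itemize}
\item[(a)] At $t=0$, $\rho(c)=1$.
\item[(b)] At every $t>0$, $\rho=\bigoplus_{k\geq1}\rho_k\otimes1$, where $\rho_k$ is a representation on $\cM_k$ that does not depend on $t$, and $\rho_k(c)=e^{-i\pi/2k}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathsf W$ be the Weil representation of $\tilde\Gamma$ on $\mathscr S$. It satisfies $\mathsf W(\tilde\alpha)\pi_\lambda(\xi)\mathsf W(\tilde\alpha)^*=\pi_\lambda(\alpha\xi)$ for all $\lambda$. For $g=((m,z),\tilde\alpha)\in\Lambda$, put
$$T_g=\chi_mU_\alpha,\qquad w_g(t,\lambda)=\pi_\lambda\Big(-\frac{t}{2\lambda}\,m,\ \frac{t^2}{4\lambda^2}\,z\Big)\mathsf W(\tilde\alpha).$$
These are unitary representations of $\Lambda$ in $M(\bA)$ and in $M(I)$. Conjugation by $\pi_\lambda(b,0)$ multiplies $\pi_\lambda(v,z)$ by $e^{4\pi i\lambda\omega(b,v)}$. With \eqref{eq:rel}, this gives
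$$T_g\kappa(a)T_g^*=\kappa(w_gaw_g^*),\qquad a\in I.$$
So $T_g$ is a multiplier of $\bA_+$, and $\rho(g)=T_g\kappa(w_g)^*$ commutes with $\kappa(I)$, hence with $\kappa(M(I))$. It follows that
$$\rho(g)\rho(g')=T_g\,\rho(g')\,\kappa(w_g)^*=T_{gg'}\,\kappa(w_gw_{g'})^*=\rho(gg').$$
We have $\rho(c)=\kappa(e^{-i\pi t^2/2\lambda})$, which gives (a). For $t>0$, the form of $\rho$ follows from \eqref{eq:kappa} and the commutation with $\kappa(I)$. Finally $w_g(t,t^2k)=\pi_k(-m/2k,z/4k^2)\mathsf W(\tilde\alpha)$ does not depend on $t$.
\end{proof}

\subsection{The obstruction}

Let $\bar\rho=\bigoplus_l\bar\rho_l$ be the sum of the conjugate representations. Let $\cC\subset\prod_{l\geq1}\End(\bar\cM_l)$ be the separable $C^*$-algebra generated by $\bar\rho(\Lambda)$ and $\cC_0=\bigoplus_l\End(\bar\cM_l)$. Put $\mathcal Q=\cC/\cC_0$. Since $\bar\rho_l(c)=e^{i\pi/2l}\to1$, the image of $\bar\rho(c)$ in $\mathcal Q$ is $1$.

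Let $\Pi\in M(\bA_+)\otimes\cC$ be the image of the Kazhdan projection of $C^*(\Lambda)$ under $\rho\otimes\bar\rho$. It vanishes in any representation in which $c$ acts by a scalar different from $1$. Fix a rank one projection $\epsilon$ on $\mathscr S$. As $\Pi$ commutes with $\kappa(I)\otimes1$, we obtain a morphism
$$\vartheta\colon C_0((0,1))\to\bA\otimes\cC,\qquad\vartheta(f)=\Pi\cdot\big(\kappa(f(\lambda)\epsilon)\otimes1\big).$$

\begin{lem}\label{lem:ghost}
\begin{itemize}
\item[(a)] $(\ev_0\otimes1)\vartheta=0$ and $(\ev_1\otimes1)\vartheta=0$.
\item[(b)] The image of $\vartheta$ in $\bA\otimes\mathcal Q$ is zero.
\item[(c)] The image of $\vartheta(f)$ in $\bA\otimes\End(\bar\cM_l)$ is the element $t\mapsto f(t^2l)\,\Pi_l$ of $C_0((0,1),\cK)\otimes\End(\bar\cM_l)$, where $\Pi_l$ is a projection of finite rank $d_l\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
At $t=1$ we use \eqref{eq:kappa} and the fact that $f(k)=0$ for $k\geq1$. At $t=0$, the minimal tensor product $A\otimes\cC$ embeds in $\prod_lA\otimes\End(\bar\cM_l)$. In the $l$-th factor $c$ acts by $e^{i\pi/2l}\neq1$, so $\Pi$ vanishes. This proves (a).

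The maps $\ev_t\otimes1$ form a faithful family on the minimal tensor product $\bA\otimes\mathcal Q$. At $t=0$ the image of $\vartheta$ vanishes by (a). At $t>0$ it is block diagonal, and $c$ acts on the $k$-th block by $e^{-i\pi/2k}\neq1$. This proves (b).

On $\cM_k\otimes\bar\cM_l$ the element $c$ acts trivially only if $k=l$. So (c) holds with $\Pi_l$ the tensor product of $\epsilon$ and the projection onto the $\Lambda$-invariant vectors of $\cM_l\otimes\bar\cM_l=\End(\cM_l)$. The identity of $\cM_l$ is such a vector, hence $d_l\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Suppose that $x\in\kk(A,\cK)$ satisfies $[\ev_0]\otimes x=[\ev_1]$. Let $q=(\ev_0,\ev_1)\colon\bA\to A\oplus\cK$ and let $C_q$ be its mapping cone. Write $\mathsf S$ for suspension. The Puppe sequence \cite{CS}
$$\kk(C_q,\mathsf S\cK)\to\kk(\mathsf SA\oplus\mathsf S\cK,\mathsf S\cK)\to\kk(\mathsf S\bA,\mathsf S\cK)$$
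is exact, and the second map sends the suspension of $(-x,1)$ to zero. So there is $\nu\in\kk(C_q,\mathsf S\cK)$ whose restriction to $\mathsf S\cK\subset C_q$ is the identity.

The algebra $C_q$ also contains $\ker q=C_0((0,1),\cK)$. This ideal and $\mathsf S\cK$ are the two halves of a copy of $C_0((0,2),\cK)$ in $C_q$. So the two inclusions are homotopic, and $\nu$ restricts to a generator of $\kk(\ker q,\mathsf S\cK)\cong\Z$.

The surjection $C_q\to\bA$ is semi-split. Hence, for any $C^*$-algebra $D$, the algebra $C_q\otimes D$ is the mapping cone of $q\otimes1_D$. By Lemma \ref{lem:ghost}(a), $\vartheta$ is therefore a morphism into $C_q\otimes\cC$. Define
$$b=[\vartheta]\otimes(\nu\otimes1_\cC)\in\kk(C_0((0,1)),\mathsf S\cK\otimes\cC)=K_0(\cC).$$
This construction commutes with morphisms out of $\cC$. By Lemma \ref{lem:ghost}(b), the image of $b$ in $K_0(\mathcal Q)$ is zero. So $b$ comes from $K_0(\cC_0)=\bigoplus_l\Z$, and its image in $K_0(\End(\bar\cM_l))=\Z$ vanishes for large $l$. By Lemma \ref{lem:ghost}(c), this image is $\pm d_l\neq0$ for every $l$. This is a contradiction.
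\end{proof}

\begin{rem}
In this example $[\ev_0]\otimes\ind_H\neq[\ev_1]$. The two classes still agree on every $[\PP]$, by Theorem \ref{thm:main}. The construction uses the Schr\"odinger representations of the osculating group, and we do not know whether such an example exists with $H^1=TM$.
\end{rem}

\end{document}
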